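# Closed almost-periodic orbits and a uniform trace formula for arbitrary polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed almost-periodic (CAP) orbit families were proposed by Biswas as the main correction to the periodic orbit sum in polygonal billiards. We prove a trace formula that includes them, for every polygon, every wave number $k$ and every orbit length $T$. The remainder is independent of $k$, locally uniform in the shape, and bounded by a multiple of $T$ times the number of generalized diagonals of length $O(T)$. Its order in $k$ is optimal. We deduce that CAP families are indispensable for polygons that are generic in the sense of Baire. For Lebesgue almost every polygon, however, they can be omitted up to lengths that grow as a power of $k$.

---

Trace formulae express the fluctuations of a quantum spectrum through the periodic orbits of the classical motion [1,2]. In a polygonal billiard, the orbits with an even number of bounces form bands, and these give the leading term [3]. A band can be destroyed by an arbitrarily small change of the angles, although the eigenvalues move continuously. Biswas [4] observed that it survives as a family of *closed almost-periodic* orbits, whose initial and final momenta differ by a small angle $\varphi$. He argued that such a family, of width $w$, contributes like a periodic one multiplied by $\sin(k\varphi w/2)/(k\varphi w/2)$, and concluded that generic polygons cannot be quantized without these terms. A similar family had been found in the tilted stadium [5].

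The derivation in [4] is formal and has no error estimate. The obstacle is diffraction. The edges of a band pass through vertices, where the geometrical theory of diffraction [6] breaks down. Asymptotic corrections have been derived for single diffraction [7] and for several multiply diffractive configurations [8]. The rigorous results known to us [9–11] give the contributions of particular types of orbit, on a fixed surface and at a fixed length. A CAP family has full weight only when $\varphi\lesssim1/k$, so a result that detects it at high energy must be uniform in the polygon or in the length.

We obtain here a formula that is uniform in both, and use it to decide in what sense generic polygons need CAP families. No diffracted wave is computed. Instead we show that all diffractive effects come from a small region of phase space around the generalized diagonals. We first describe the two sides of the formula.

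Let $P$ be a simple polygon with $n$ vertices, not necessarily convex or rational. Let $k_j^2$ be its Dirichlet or Neumann eigenvalues. Fix $\chi\in C_c^\infty(-T_0,T_0)$ and put $\hat\chi(s)=\int\chi(t)e^{-ist}dt$. The length spectrum near length $T$ and wave number $k$ is

$$Z(k,T)=\sum_j\hat\chi(k_j-k)\,e^{-i(k_j-k)T}.\tag{1}$$

For the classical side, glue two copies of $P$ along their boundaries. This gives a flat surface $M$ with conical vertices, and a reflection $\sigma$ that exchanges the copies. A *generalized diagonal* is a geodesic segment on $M$ that joins two vertices and meets none in between. Let $D(L)$ be one plus the number of those with length at most $L$.

Call an oriented closed curve on $M$ a *leaf* if it avoids the vertices and has constant geodesic curvature. It may be traversed $\mu\ge1$ times. If it has length $l$ and total curvature $\varphi$, its parallel at signed distance $y$ is a leaf with the same $\varphi$ and with length $l(y)=l-\varphi y$. A *band* is a maximal family of parallel leaves. We denote its width by $w$, the length of its middle leaf by $l$, and its area by $a=wl/\mu$. We keep the *admissible* bands, those with

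$$|\varphi|\le\min(w/l,\ l/w).\tag{2}$$

For $\varphi=0$ these are the periodic families and their repetitions. For $\varphi\ne0$ the leaves unfold into concentric circular arcs. By (2), each arc is within $w/4$ of its chord, so most of the chords stay in the band. They are closed billiard orbits whose momentum turns by $\varphi$. These bands are the CAP families.

To each band we assign the weight proposed in [4],

$$A_i=\frac{a_i}{2}\sqrt{\frac{k}{2\pi l_i}}\;e^{i(kl_i-\pi/4)}\,\chi(l_i-T)\,\frac{\sin(k\varphi_iw_i/2)}{k\varphi_iw_i/2}.\tag{3}$$

The factor $1/2$ accounts for the two copies of $P$. Our main result is the following.

*For every compact family of simple $n$-gons and every $\chi$, there is a constant $C$ such that*

$$\Big|Z(k,T)-\sum_iA_i\Big|\le C\,T\,D(2T+C)\tag{4}$$

*for all polygons of the family, all $k\ge1$ and all $T\ge T_0$. The sum runs over the admissible bands.*

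In the proof, $X\lesssim Y$ means $X\le CY$, with $C$ depending only on the family, on $\chi$, and on an arbitrarily large exponent $N$ where one appears. We abbreviate $D(2T+C)$ to $D$.

Let $d(x)$ be the distance from $x\in M$ to the vertices. There is a scale-invariant $\kappa\in(0,1)$, uniform on the family, such that $\exp_x$ embeds the disc of radius $\kappa d(x)$ isometrically. Put $d_0=100/\kappa$. Both (1) and (3) are linear in $\chi$ and scale in the same way under dilation. After a fixed dilation and a partition of $\chi$, we may therefore assume that:

- the set $d\le2d_0$ consists of disjoint exact cones;
- $\chi$ is supported in $(-1,1)$;
- $T\ge10$.

Every geodesic segment of length $2d_0$ then contains a point with $d\ge d_0$, and such a point is the centre of an embedded disc of radius $100$.

We begin by counting the bands. Let $\mathcal B$ be the set of admissible bands that have a leaf of length within $2$ of $T$. All others have $A_i=0$. A band contains an immersed vertex-free disc of radius $w/2$, so $w\le2\,\mathrm{diam}\,M$. By (2), $|\varphi|\le1$, and every leaf of a band in $\mathcal B$ has length between $(T-2)/3$ and $T+C$. We claim that

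$$\#\mathcal B\lesssim D.\tag{5}$$

A primitive periodic band is determined by one oriented diagonal on its left edge. Hence there are $O(D(L))$ such bands of length at most $L$. Their lengths are at least $100$, so each has at most one repetition in $\mathcal B$.

If $\varphi\ne0$, the outer edge contains a vertex, by maximality. In the unfolding, join this vertex to its image one period later. The chord lies inside the band, so it is a diagonal of length at most $T+C$. The angle between its two ends, measured through the band, is $\pi-|\varphi|$. The diagonal fixes this angle modulo the cone angle, which leaves boundedly many values of $\varphi$. The diagonal and $\varphi$ determine the band. This proves (5).

We next need a bound on the eigenfunctions near the vertices. Let $H$ be the nonnegative Friedrichs Laplacian on $M$, with an orthonormal basis of eigenfunctions $u_j$ that are odd or even under $\sigma$. The odd ones give the Dirichlet spectrum of $P$ and the even ones the Neumann spectrum. In the proof, $k_j$ runs over both. For $\lambda\ge0$ and $s>0$,

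$$\sum_{|k_j-\lambda|\le1}\ \int_{d<s}|u_j|^2\lesssim(1+\lambda)\min(s,1)^2.\tag{6}$$

To see this, majorize the spectral window by $G(\lambda')=G_0(\lambda'-\lambda)+G_0(-\lambda'-\lambda)$. Here $G_0\ge0$ is a Schwartz function whose Fourier transform is supported in $[-1,1]$. By finite propagation speed, the diagonal of $G(\sqrt H)$ equals that of the plane where $d\ge d_0$, and is $O(1+\lambda)$ there. Elsewhere it equals that of a cone of angle $\beta<4\pi$. Its integral over the cone up to radius $s$ is

$$\int_0^\infty G(\lambda')\int_0^s\sum_{m\in\mathbb Z}J_{2\pi|m|/\beta}(\lambda'\rho)^2\,\rho\,d\rho\;\lambda'd\lambda'.$$

Weber's integral [12] gives

$$\int_0^\infty e^{-u^2/X^2}J_\nu(u)^2\,u\,du=\tfrac12X^2e^{-X^2/2}I_\nu(X^2/2).$$

Since $I_\nu(z)$ decreases in $\nu\ge0$ and $\sum_{m\in\mathbb Z}I_m(z)=e^z$, the integral over $\rho$ is $O(s^2)$. This gives (6).

The natural length scale of the problem is the Fresnel width

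$$\eta=\sqrt{T/k}.$$

Fix a small constant $c_0\le\kappa/40$. If $\eta>c_0$, then $|Z|\lesssim1+k\lesssim T$ and $|A_i|\lesssim T$, so (4) follows from (5). We assume henceforth that $\eta\le c_0$. Set

$$h(\lambda)=\hat\chi(\lambda-k)+\hat\chi(-\lambda-k),\qquad U(t)=e^{-it(H-k^2)/2k},\qquad F=h(\sqrt H)\,U(T).$$

The operator $h(\sqrt H)=2\int\chi(t)e^{ikt}\cos(t\sqrt H)\,dt$ enlarges supports by at most $1$. Since $(\lambda^2-k^2)/2k=(\lambda-k)+(\lambda-k)^2/2k$, eq. (6) gives

$$Z=\tfrac12\big(\mathrm{Tr}\,F\mp\mathrm{Tr}\,\sigma F\big)+O(T),\tag{7}$$

with the upper sign for Dirichlet conditions. We write $H_0$, $U_0$, $F_0$ for the corresponding operators in the plane.

We shall evaluate these traces with wave packets, as has been done for smooth systems [13]. Identify the tangent plane at $x$ with $\mathbb R^2$. A *packet* of radius $\rho$ at $x$ is a function $v(y)=\rho^{-1}q(y/\rho)e^{i\xi\cdot y}$, carried to $M$ by $\exp_x$. The profile $q$ is smooth and supported in the unit disc, and we require

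$$\eta\le\rho\le\tfrac{\kappa}{10}\min(1,d(x)),\qquad k/2\le|\xi|\le2k.$$

We call this range of $\xi$ the *shell*, and write $\omega=\xi/|\xi|$ and $\Lambda=1+\eta\,\big||\xi|-k\big|$.

In the plane,

$$U_0(t)v=e^{i\xi\cdot y-it(|\xi|^2-k^2)/2k}\,\rho^{-1}q_s\Big(\frac{y-t\xi/k}{\rho}\Big),\qquad s=\frac t{k\rho^2},\qquad q_s=e^{is\Delta/2}q.\tag{8}$$

For bounded $s$ and $|Y|\ge2$, every derivative of $q_s(Y)$ is $O((|s|/|Y|)^N)$, by integration by parts against the free kernel.

Multiply (8) by $\theta((y-t\xi/k)/\rho_1)$, where $\rho_1\ge4\rho$ and $\theta$ is a smooth cutoff to the unit disc that equals $1$ for $|Y|\le\frac12$. Call the result $u_0(t)$. As long as the moving disc embeds in $M$, it defines a function $u(t)$ there, with $u(0)=v$. By Duhamel's formula, $U(t)v-u(t)$ is the time integral of the propagated residual

$$\big(i\partial_t-(H-k^2)/2k\big)u,$$

up to a factor $i$. Only terms containing derivatives of the cutoff enter this residual.

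Define the seminorm $\|v\|_h=\big\||h(\sqrt H)|^{1/2}v\big\|$, which is invariant under $U(t)$ and $\sigma$. Every packet, on $M$ or in the plane, satisfies

$$\|v\|_h\lesssim\rho^{1/2}\Lambda^{-N}\|q\|_{C^{N'}},\tag{9}$$

where $N'$ depends on $N$. This is a version, valid close to vertices, of the small-ball estimate for spectral clusters [14].

To prove it, normalize the profile. If $d(x)<d_0$, choose the sign of $t$ for which the geodesic recedes from the nearest vertex. Its distance from that vertex is then at least $(d(x)^2+t^2/4)^{1/2}$ for $|t|\le1$. Its distance from $x$ is at least $c'|t|$: use the embedded disc when $|t|\le\kappa d(x)/2$, and the triangle inequality otherwise. If $d(x)\ge d_0$, the whole motion takes place in an embedded disc.

Now take $\rho_1=4\rho+c|t|$ with $c$ small. The moving disc embeds, and it is disjoint from the support of $v$ when $C\rho\le|t|\le1$. On the support of the residual, $|s|/|Y|\lesssim(k\rho)^{-1}\le\rho$, so the residual has norm $O(\rho^N)$. The other sign of $t$ follows by complex conjugation, and we obtain

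$$\int_{-1}^1|\langle U(t)v,v\rangle|\,dt\lesssim\rho.$$

Let $\Pi_\lambda$ be the spectral projection of $\sqrt H$ on $[\lambda,\lambda+1]$. Positivity of the Fejér kernel gives $\|\Pi_\lambda v\|^2\lesssim\rho$ for $\lambda\le4k$. Moreover, $(H-|\xi|^2)v$ is $k/\rho$ times another packet. Iterating this,

$$\|\Pi_\lambda v\|^2\lesssim\rho\,\big(1+\rho\,\big|\lambda-|\xi|\big|\big)^{-N}.$$

This holds for $\lambda>4k$ as well, because one extra power of $(\rho k)^{-1}\le\rho$ then supplies the prefactor. Summing against the rapidly decreasing function $h$ proves (9).

We can now expand the traces. Fix a real radial profile $\psi$ with $\int\psi^2=1$, and let $f=f_{x,\xi}=\eta^{-1}\psi(y/\eta)e^{i\xi\cdot y}$. For $\tau=1$ or $\sigma$,

$$\mathrm{Tr}\,\tau F=(2\pi)^{-2}\int_{d(x)\ge\eta/c_0}\int_{\rm shell}\langle Ff,\tau f\rangle\,d\xi\,dx+O(T).\tag{10}$$

Indeed, by Plancherel's theorem, integrating $(2\pi)^{-2}|\langle u_j,f\rangle|^2$ over these $x$ and all $\xi$ gives $\int W|u_j|^2$. Here $0\le W\le1$, and $W=1$ outside a $C\eta$-neighbourhood of the vertices. By (6), the missing part contributes $O(k\eta^2)=O(T)$.

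Next consider $\xi$ off the shell. The eigenvalues with $|k_j-k|>k/4$ contribute $O(1)$, by the decay of $h$. For the others, three applications of $H-|\xi|^2$ give $|\langle u_j,f\rangle|\lesssim(\eta(k+|\xi|))^{-3}$, and their total is again $O(1)$. This proves (10). The same argument with plane waves shows that, in the plane, $\|f\|_h^2$ has integral $O(1)$ off the shell.

The essential point is that

$$\langle Ff,\tau f\rangle=\langle h(\sqrt H)U(t_2)f,\ \tau U(t_1)f\rangle\qquad\text{whenever } t_2-t_1=T.$$

A packet can therefore be treated classically if its orbit avoids the vertices during *some* time interval containing $0$, of length slightly more than $T$.

Put $L=T+2d_0+20$. Define the *clearance* $r(x,\omega)$ as the largest $r\le1$ for which the geodesic $\exp_x(s\omega)$ satisfies $d\ge r$ on some interval $I\ni0$ of length $L$. Put $r=0$ if there is no vertex-free interval of this kind. Then, for all $s>0$,

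$$\mathrm{vol}\{(x,\omega):r(x,\omega)<s\}\lesssim s^2D.\tag{11}$$

It suffices to take $s\le1$. The points with $d(x)\le s$ have volume $O(s^2)$. For any other point of the set, follow the geodesic both ways until $d$ first equals $s$. The resulting segment has length less than $L$. Its open $s$-neighbourhood unfolds to a convex vertex-free region, with one vertex on the boundary near each end.

Except for the null set of tangent geodesics, the open segment joining these two vertices lies inside the region. It is therefore a diagonal, of some length $\ell$ between $4d_0$ and $L+2$. The point $x$ is within $s$ of this diagonal, and $\omega$ is within $O(s/\ell)$ of its direction. Each diagonal thus accounts for a volume $O(\ell\cdot s\cdot s/\ell)=O(s^2)$, which proves (11).

It follows that we may commit an error $O(\varepsilon)$ for each packet, where

$$\varepsilon(x,\xi)=\eta\,\Lambda^{-2}(1+r/\eta)^{-3},\qquad\int_M\int_{\rm shell}\varepsilon\,d\xi\,dx\lesssim k\eta^2D=TD.\tag{12}$$

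If $\eta\Lambda>c_0r$, then $\langle Ff,\tau f\rangle=O(\varepsilon)$ directly from (9).

Suppose then that $\eta\Lambda\le c_0r$. Let $S$ be the open $r$-neighbourhood of the segment $I\omega$ in the plane. It is convex, and $\exp_x$ is a local isometry on it. Choose $p_2=s_2\omega$ such that

$$[s_2-T-10,\ s_2+10]\subset I,\qquad d(\exp_xp_2)\ge d_0.$$

Put $t_2=s_2k/|\xi|$, $t_1=t_2-T$ and $p_1=t_1\xi/k$. Then $p_1\in I\omega$, because $|T\xi/k-T\omega|\le\eta\Lambda$. Let $\iota$ be the isometric embedding of the disc $B(p_2,100)$ that agrees with $\exp_x$ near $p_2$.

Apply the construction after (8) with $\rho=\eta$ and $\rho_1=\kappa r/10$. The parameter $s=t/T$ stays bounded. The residual is itself a packet of radius $\rho_1$, and every $C^{N'}$ norm of its profile is $O(T^{-1}(\eta/r)^N)$. By (9),

$$\|U(t_j)f-u(t_j)\|_h\lesssim\eta^{1/2}(\eta/r)^N\Lambda^{-N},\qquad j=1,2,$$

and likewise in the plane. Hence $\langle Ff,\tau f\rangle=\langle h(\sqrt H)u(t_2),\tau u(t_1)\rangle+O(\varepsilon)$.

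The last pairing vanishes unless $\tau\exp_xp_1$ is within $20$ of $\exp_xp_2$. In that case there is a unique plane isometry $g_\tau$ such that $\iota\circ g_\tau=\tau\circ\exp_x$ near $p_1$. By finite propagation speed, the pairing is then exactly its planar counterpart. Removing the cutoffs again in the plane gives

$$\langle Ff,\tau f\rangle=m(g_\tau,\xi)+O(\varepsilon),\qquad m(g,\xi)=\langle F_0f,\ f\circ g^{-1}\rangle.\tag{13}$$

The term $m$ is absent when $g_\tau$ does not exist.

The planar matrix element is small unless $g$ is nearly a translation by $T\omega$. Write $gy=Ry+p$ with $R$ orthogonal, and suppose $|p|\lesssim T$, as is the case for every $g$ below. Then, on the shell,

$$|m(g,\xi)|\lesssim\eta\,(\eta/\delta)^N,\qquad\delta=\eta\Lambda+\eta^2|R\xi-\xi|+\mathrm{dist}\big(p,\,[T-1,T+1]\,\omega\big).\tag{14}$$

To verify this, put $\zeta=\xi+Y/\eta$ in Plancherel's formula:

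$$m=(2\pi)^{-2}\int h(|\zeta|)\,e^{ip\cdot\zeta-iT(|\zeta|^2-k^2)/2k}\,\hat\psi(Y)\,\hat\psi\big(Y+\eta(\xi-R\xi)\big)\,dY.$$

The product of the two factors $\hat\psi$ has Schwartz seminorms $O((1+\eta|R\xi-\xi|)^{-N})$. Cut off smoothly to $|Y|\le k\eta/4$ and drop the term $\hat\chi(-|\zeta|-k)$. This costs $O((k\eta)^{-N})$, which is acceptable because $\delta/\eta\lesssim k\eta$ and $(k\eta)^{-1}\le\eta$.

Now write $\hat\chi(|\zeta|-k)$ as an integral over $|t|\le1$. The phase is $(p-T\xi/k-t\omega)\cdot Y/\eta$ plus a function whose gradient vanishes at $Y=0$ and whose higher derivatives are bounded. The remaining integral is therefore at most

$$C\,(1+\eta|R\xi-\xi|)^{-N}\int_{-1}^1\big(1+|p-T\xi/k-t\omega|/\eta\big)^{-N}dt.$$

The integration over $t$ produces a factor $\eta$. Taking the geometric mean with the bound $|m|\lesssim\eta\Lambda^{-N}$ from (9) gives (14).

We now relate $g_\tau$ to the bands. Call $g$ *aligned* with $(x,\xi)$ if $\delta\le c_0r$. This forces $\eta\Lambda\le c_0r$ and $d(x)\ge\eta/c_0$. If $g$ is not aligned, then $m(g,\xi)=O(\varepsilon)$ by (14).

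If $g$ is aligned, then $|R\omega-\omega|\le2\delta/T$, and $gp_1=p_2+t\omega+O(\delta)$ for some $|t|\le1$. For small $c_0$, this point lies in the convex set $S\cap B(p_2,100)$, on which $\iota=\exp_x$. Local isometries of a connected open set coincide if they agree to first order at one point. Thus an aligned $g$ equals $g_\tau$ if and only if

$$\exp_x\circ\,g=\tau\circ\exp_x\quad\text{on }S\cap g^{-1}S.\tag{15}$$

Consider first $\tau=\sigma$. An aligned $g_\sigma$ is a glide reflection. Its axis passes within $O(\delta)$ of the origin and makes an angle $O(\delta/T)$ with $\omega$. By (15), the axis projects to a geodesic $\Gamma$ with $\Gamma(s+l)=\sigma\Gamma(s)$, where $l\le T+2$. This is an orbit with an odd number of bounces.

The geodesic $\Gamma$ is closed, and $\sigma$ exchanges its two sides, so it is the middle leaf of its periodic band. There are therefore $O(D)$ such geodesics. Consequently, the pairs $(x,\xi)$ with $g_\sigma$ aligned and $\delta\le s$ fill a volume $O(D\,s^2\cdot ks/\eta^2)$. Summing (14) over dyadic $s\ge\eta$ and using (10)–(13), we obtain

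$$\mathrm{Tr}\,\sigma F=O(TD).\tag{16}$$

Consider next $\tau=1$. Each passage through $x$ of a leaf of a band in $\mathcal B$, counted once per primitive period, unfolds to an arc starting at the origin. Let $g$ be the rigid motion that carries the initial frame of this arc to its final frame, and let $\mathcal G(x)$ be the set of these motions. Since $|\varphi|\le1$, the arc is recovered from $g$ as $s\mapsto g^s0$, $0\le s\le1$, where $g^s$ is the one-parameter group through $g$. For any rigid motion with $\delta\le1$,

$$|\varphi|\lesssim\delta/T,\qquad g^s0=s|p|\,\omega+O(\delta)\quad\text{for bounded }s.\tag{17}$$

We claim that an aligned rigid motion $g$ belongs to $\mathcal G(x)$ if and only if $g=g_1$. By (17), the curve $g^s0$ runs through $S$ and has a point of $S\cap g^{-1}S$ near $p_1$. So (15) holds exactly when the image curve on $M$ has the same position and velocity at two parameters differing by $1$. For a curve of constant curvature, this means that it is a leaf.

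If it is a leaf, its length is within $2$ of $T$. Its parallels up to distance $r/2$ lie in $S$, so its band has $w\ge r$. Also $|\varphi|l\lesssim c_0r$ and $|\varphi|w\lesssim c_0$. For small $c_0$ the band satisfies (2) and lies in $\mathcal B$. This proves the claim, and (13) becomes

$$\langle Ff,f\rangle=\sum_{g\in\mathcal G(x)\ \text{aligned}}m(g,\xi)+O(\varepsilon).\tag{18}$$

The restriction to aligned $g$ can be removed. For $g\in\mathcal G(x)$, let $y_g$ be the smaller of $1$ and the distance from the leaf to the nearer edge of its band. If $\delta\le cy_g$ with $c$ small, (17) shows that the geodesic from $(x,\omega)$ stays at least $y_g/2$ from both edges for a time $L$. Then $r\ge y_g/2$, and $g$ is aligned. Thus a non-aligned $g$ has $\delta>cy_g$.

For fixed $g$, the set of $\xi$ in the shell with $\delta\le s$ has area $O(s^2/\eta^4)$. By (14),

$$\int_{g\ \text{not aligned}}|m(g,\xi)|\,d\xi\lesssim\eta^{-1}(1+y_g/\eta)^{-2}.$$

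The integral of this bound over a band is $O(T)$. The momenta off the shell also contribute $O(T)$ per band, by the remark following (10). In view of (5), (10), (12) and (18),

$$\mathrm{Tr}\,F=\int_M\sum_{g\in\mathcal G(x)}(2\pi)^{-2}\int_{\mathbb R^2}m(g,\xi)\,d\xi\,dx+O(TD).\tag{19}$$

It remains to evaluate the contribution of one band. Let $K(|y-y'|)$ be the kernel of $F_0$. Fourier inversion gives

$$(2\pi)^{-2}\int m(g,\xi)\,d\xi=\int K(|gy-y|)\,\eta^{-2}\psi(y/\eta)^2\,dy.$$

For $l$ comparable to $T$, the large-argument expansion of $J_0$ yields

$$K(l)=\frac1{2\pi}\int_0^\infty h(\lambda)e^{-iT(\lambda^2-k^2)/2k}J_0(\lambda l)\,\lambda\,d\lambda=\sqrt{\frac k{2\pi l}}\,e^{i(kl-\pi/4)}\chi(l-T)+O(\eta).\tag{20}$$

In particular $|K|\lesssim\eta^{-1}$.

Transfer the convolution with $\eta^{-2}\psi(\cdot/\eta)^2$ to the indicator function of the unfolded band. This changes the indicator only within $\eta$ of the edges, on an area $O(\eta T)$. The convolution may therefore be dropped at a cost $O(T)$. The ratio of chord to arc is $\gamma=\sin(\varphi/2)/(\varphi/2)=1+O(\varphi^2)$. Hence the band contributes

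$$\frac1\mu\int_{-w/2}^{w/2}\sqrt{\frac{k\,l(y)}{2\pi\gamma}}\;\chi(\gamma l(y)-T)\,e^{i(k\gamma l(y)-\pi/4)}\,dy+O(T).\tag{21}$$

The amplitude in (21) has supremum and total variation $O(\sqrt{kT})$. For $\varphi\ne0$, integration by parts bounds the integral by $C\eta/|\varphi|$. Directly from (3), we also have

$$|A_i|\lesssim\eta/|\varphi_i|.\tag{22}$$

If $|\varphi|\ge\eta/T$, both quantities are $O(T)$.

If $|\varphi|<\eta/T$, freezing the amplitude at $y=0$, $\gamma=1$ costs $O(1)$. The integral then equals $2A_i$, with $k$ replaced by $k\gamma$ in the exponential and in the last factor of (3). For $\varphi=0$ nothing more is needed. Otherwise its derivative in $\gamma$ is $O(\sqrt{kT}\,T/|\varphi|)$, so setting $\gamma=1$ costs $O(\sqrt{kT}\,T|\varphi|)=O(T)$.

Every band of $\mathcal B$ thus contributes $2A_i+O(T)$ to (19). Together with (5), (7) and (16), this completes the proof of (4).

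The order of (4) in $k$ is optimal. For a Dirichlet rectangle with sides $L_1,L_2$ and fixed $T$, Poisson summation gives

$$Z-\sum_iA_i=-\sum_{s=1,2}L_s\sum_{j\ge1}\chi(2jL_s-T)\,e^{2ijL_sk}+o(1),$$

which need not tend to zero.

At fixed length and width, the envelope of a CAP term is of order $\min(k^{1/2},k^{-1/2}/|\varphi|)$. It therefore dominates the combined effect of all diffractive and isolated orbits throughout the range $|\varphi|\ll k^{-1/2}$. This is much wider than the range $|\varphi|\ll k^{-1}$ singled out in [4].

The dependence on $T$ can be made explicit with two known counting theorems.

- For a rational polygon, Masur proved that $D(L)=O(L^2)$ [15]. The remainder in (4) is then $O(T^3)$ for all $k$. It is smaller than the term of a single periodic band, with area bounded below, as long as $T=o(k^{1/7})$.
- For every simple polygon, Katok proved that $\log D(L)=o(L)$ [16]. The remainder is then $O(k^\epsilon)$ for $T\le B\log k$, for any $B$ and any $\epsilon>0$.

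Finally, we ask whether a fixed generic polygon needs the CAP terms. Let $Z_{\rm per}$ be the part of $\sum A_i$ with $\varphi_i=0$, which is the usual periodic orbit sum.

Number the sides cyclically, and let $\alpha_s$ be the angle between sides $s$ and $s+1$. For a bounce sequence of even length, let $c_s$ be the number of occurrences of side $s$ in odd places minus the number in even places. Multiplying the reflection matrices as in [4] gives the closing angle

$$\pm\varphi\equiv2\sum_{s=1}^{n-1}b_s\alpha_s\pmod{2\pi},\qquad b_s=c_1+\dots+c_s.\tag{23}$$

The sequence is *balanced* if all $c_s$ vanish. It then unfolds to a translation in every polygon [4,17].

An orbit of length $O(T)$ has $O(T)$ bounces, so a CAP band that contributes to (4) has $0<|b|\lesssim T$. By the Borel–Cantelli lemma, almost every choice of angles satisfies

$$\mathrm{dist}(b\cdot\alpha,\pi\mathbb Z)\ge c_\epsilon|b|^{-(n-1)-\epsilon}$$

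for all integer vectors $b\ne0$ and every $\epsilon>0$. Eq. (22) then gives $|A_i|=O(k^{-1/2}T^{\,n-1/2+\epsilon})$ for each CAP band. With (4) and (5), we conclude the following.

*For Lebesgue almost every choice of angles, every polygon with these angles and every $\epsilon>0$,*

$$|Z-Z_{\rm per}|\le C\,T\,D(2T+C)\qquad\text{whenever }T^{\,2n-3+\epsilon}\le k.\tag{24}$$

Here $C$ depends on the polygon, $\chi$ and $\epsilon$. For triangles the range is $T\le k^{1/(3+\epsilon)}$. In particular, for almost every polygon the periodic orbit sum has error $O(k^\epsilon)$ when $T\le\log k$.

For Baire category the answer is the opposite.

*Let $\chi\ge0$ be nonzero, and let $\Phi(k)\to\infty$ arbitrarily slowly. For a residual set of simple $n$-gons, there are arbitrarily large $k$, and lengths $T\in[T_0,\Phi(k)]$, such that*

$$|Z-Z_{\rm per}|>\sqrt k/\Phi(k).\tag{25}$$

If $\Phi(k)\le\log k$, adding the CAP terms reduces this error to $O(k^\epsilon)$, by (4) and Katok's bound.

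To prove (25), we need a dense set of polygons that have an unbalanced periodic family. Call a polygon *dyadic* if all its angles lie in $\pi\mathbb Z[\frac12]$. Dyadic polygons are dense: perturb the directions of the sides, and then adjust the lengths of two nonparallel sides to close the polygon. We claim that *every dyadic polygon has a periodic family perpendicular to two different sides*. The argument uses perpendicular orbits [17,18], together with a $2$-adic valuation in the manner of Monsky [19].

Launch orbits perpendicularly from all boundary points. They take finitely many directions. Tracing back from the vertices in these directions shows that only finitely many of them hit a vertex before their next perpendicular bounce. These exceptional starting points and the vertices cut the boundary into finitely many open intervals. Each interval travels as a rigid beam and, by Poincaré recurrence, eventually makes a perpendicular bounce.

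The resulting return map is an involution, so it maps intervals isometrically onto intervals. It has no fixed point. Indeed, an orbit returning perpendicularly to its starting point is its own time reverse, and so has an earlier perpendicular bounce halfway along. No interval is therefore mapped to itself, and the intervals fall into pairs of equal length.

Extend the $2$-adic valuation from $\mathbb Q$ to a valuation $v$ on $\mathbb C$. Choose a side whose length $\ell$ has the least valuation among all the sides, and place it horizontally. Every side vector in an unfolding is $\ell_s\zeta$, where $\ell_s$ is a side length and $\zeta$ is a root of unity whose order is a power of two. Such a $\zeta$ reduces to $1$ in the residue field, which has characteristic two. Hence $v(\zeta+\zeta^{-1})>0$.

The length $X$ of an interval on the chosen side is the horizontal distance between two unfolded vertices. So $2X$ is a sum of terms $\pm\ell_s(\zeta+\zeta^{-1})$, and $v(2X)>v(\ell)$. If the intervals of this side were all paired with each other, $\ell$ would be a sum of such numbers $2X$, giving $v(\ell)>v(\ell)$. Some interval is therefore paired with an interval on another side, which proves the claim.

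The family so obtained retraces its path, so the chosen side occurs an odd number of times in one period. The family and all its repetitions are unbalanced.

Now let $Z_{\rm bal}$ be the part of $Z_{\rm per}$ that comes from balanced sequences:

$$Z_{\rm bal}=\sum_{u\ \rm balanced}|Q_u|\sqrt{\frac k{2\pi l_u}}\,e^{i(kl_u-\pi/4)}\chi(l_u-T).$$

Here $l_u$ is the length of the translation to which $u$ unfolds. The set $Q_u$ consists of the points of $P$ from which the corresponding segment follows $u$.

For fixed $k$ and $T$, only finitely many sequences contribute near a given polygon. The indicator of $Q_u$ is locally constant in the point and the polygon, except on $\partial P$ and on finitely many lines through unfolded vertices. Thus $Z_{\rm bal}$ is continuous in $P$. So is $Z$, by the min–max principle and (6).

Let $\mathcal U_j$ be the set of polygons for which $|Z-Z_{\rm bal}|>\sqrt k/\Phi(k)$ for some $k\ge j$ and some $T\in[T_0,\Phi(k)]$. By the continuity just shown, $\mathcal U_j$ is open.

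It also contains every dyadic polygon. For such a polygon, choose $T\ge T_0$ so that $\chi(l-T)>0$ for some repetition of the unbalanced family. By (4) and (22), $Z-Z_{\rm bal}$ equals $\sqrt k\,e^{-i\pi/4}$ times a trigonometric polynomial in $k$, up to $O(1)$. The coefficients are nonnegative and not all zero. Hence $|Z-Z_{\rm bal}|\ge c\sqrt k$ for arbitrarily large $k$.

The set $\bigcap_j\mathcal U_j$ is therefore residual. So is the set of polygons for which $\alpha_1,\dots,\alpha_{n-1},\pi$ are rationally independent. On the latter set, (23) gives $Z_{\rm per}=Z_{\rm bal}$. This proves (25).

In summary, periodic and CAP families together give the length spectrum of any polygon, with a remainder that is bounded in $k$ and linear in the number of generalized diagonals. We have not computed this remainder, and we do not claim that its growth in $T$ is optimal. At lengths up to $\log k$, omitting the CAP families produces errors as large as $k^{1/2-o(1)}$ for Baire-generic polygons, while for almost every polygon the error remains $O(k^\epsilon)$.

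---

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **349**, 101 (1976).

[3] P. J. Richens and M. V. Berry, Physica D **2**, 495 (1981).

[4] D. Biswas, Phys. Rev. E **61**, 5129 (2000); arXiv:chao-dyn/9909010.

[5] H. Primack and U. Smilansky, J. Phys. A **27**, 4439 (1994).

[6] N. Pavloff and C. Schmit, Phys. Rev. Lett. **75**, 61 (1995).

[7] M. Sieber, N. Pavloff and C. Schmit, Phys. Rev. E **55**, 2279 (1997).

[8] E. Bogomolny, N. Pavloff and C. Schmit, Phys. Rev. E **61**, 3689 (2000). The edge correction found there for a repeated family is of the order of an isolated orbit, which is consistent with the error $O(T)$ per band above.

[9] L. Hillairet, J. Funct. Anal. **226**, 48 (2005).

[10] G. A. Ford and J. Wunsch, Adv. Math. **304**, 1330 (2017).

[11] G. A. Ford, A. Hassell and L. Hillairet, J. Spectr. Theory **8**, 605 (2018); arXiv:1505.01043.

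[12] *NIST Digital Library of Mathematical Functions*, eq. 10.22.67. The two properties of $I_\nu$ are in §§10.35 and 10.37.

[13] M. Combescure, J. Ralston and D. Robert, Comm. Math. Phys. **202**, 463 (1999).

[14] C. D. Sogge, Adv. Math. **289**, 384 (2016).

[15] H. Masur, Ergodic Theory Dynam. Systems **10**, 151 (1990).

[16] A. Katok, Comm. Math. Phys. **111**, 151 (1987).

[17] Ya. B. Vorobets, G. A. Gal'perin and A. M. Stepin, Russ. Math. Surv. **47**(3), 5 (1992).

[18] M. D. Boshernitzan, Amer. Math. Monthly **99**, 522 (1992).

[19] P. Monsky, Amer. Math. Monthly **77**, 161 (1970).
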